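# Random order is optimal for binary search trees of permuton samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Corsini, Dubach and Féray that the binary search tree of $n$ points sampled from any permuton has height at least $(4.311\ldots-o(1))\log n$, the value for a uniform random permutation. The bound is uniform in the permuton and has a doubly exponential tail. We also show that, to first order, the uniform permuton maximizes the saturation level and minimizes the cost of Quicksort. For Quicksort we find the exact minimum when the sample size is Poisson. The main tool is a monotone deformation of Kraft's equality, valid for planar Poisson processes.

## 1. Introduction

A permuton $\mu$ is a probability measure on $[0,1]^2$ with uniform marginals. Sample $n$ independent points $(t,y)$ from $\mu$, and insert the *keys* $y$ into a binary search tree in increasing order of the *times* $t$. Every planar law with atomless marginals reduces to a permuton, so this is a treap in which keys and priorities may be arbitrarily dependent.

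The external leaves of the tree correspond to the $n+1$ gaps left by the keys. We study three quantities.

- The *height* $H_n$ is the largest depth of an external leaf. It is one more than the largest depth of a node.
- The *saturation level* $S_n$ is the smallest depth of an external leaf.
- The *path length* $P_n$ is the sum of the depths of the $n$ nodes. It is the number of comparisons made by Quicksort when the pivot is always the earliest element.

Let $c_*=0.373\ldots$ and $c^*=4.311\ldots$ be the two roots of $c\log(2e/c)=1$.

### Previous results

For the uniform permuton, Devroye [4, 5] proved that $H_n\sim c^*\log n$ and $S_n\sim c_*\log n$ in probability. Reed [9] showed that $\mathbb EH_n=c^*\log n-\frac{3}{2\log(c^*/2)}\log\log n+O(1)$. It is classical [6] that $\mathbb EP_n=2n\log n-(2.845\ldots)n+O(\log n)$.

Corsini, Dubach and Féray [3] proved that $H_n\sim c^*\log n$ when $\mu$ has a bounded density that is continuous and positive near the edge $\{t=0\}$. They proved the lower bound alone when $\mu$ has a continuous positive density near one point of that edge. Their Conjecture 1 states that for every permuton and every $\varepsilon>0$,
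$$\mathbb P\big(H_n<(c^*-\varepsilon)\log n\big)\to0 .$$
Whether the uniform permuton asymptotically minimizes the height is also open problem (14) in the November 2026 survey of Borga, Féray and Winkler [1]. To our knowledge, the best bounds for a general permuton were those valid for all binary trees: $S_n\le\log_2(n+1)\le H_n$ and $P_n\ge n\log_2n-O(n)$.

### New results

**Theorem 1.** There is an absolute constant $C$ such that for every permuton, every $n\ge2$ and every $x\ge0$,
$$\mathbb P\big(H_n<c^*\log n-C(\log n)^{3/4}-x\big)\le\exp(-e^{x/c^*}),$$
$$\mathbb P\big(S_n>c_*\log n+C(\log n)^{3/4}+x\big)\le\exp(-2^x).$$

This proves the conjecture, even when $\mu$ depends on $n$. With Reed's theorem it gives
$$\inf_\mu\mathbb EH_n=c^*\log n+O\big((\log n)^{3/4}\big).$$
We do not claim that the exponent $3/4$ is optimal.

**Theorem 2.** If the sample size $N$ is Poisson with mean $m>0$, then
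$$\min_\mu\mathbb EP_N=\Psi(m):=2(m+2)\log(1+m/2)-2m .$$
For a fixed sample size,
$$\inf_\mu\mathbb EP_n=2n\log n-(2+\log4)\,n+O(\log^2n).$$

So no permuton improves on the leading term $2n\log n$, and the largest possible saving over uniform order is $(0.540\ldots+o(1))n$ comparisons.

Because Theorem 1 is uniform in $\mu$, it also applies to deterministic insertion orders under random deletions, a perturbation studied in smoothed analysis [8].

**Corollary 3.** Take any permutation of length $N$ and keep each entry independently with probability $\alpha$, where $\alpha\to0$ and $\alpha N\to\infty$. With probability tending to one, the search tree of the remaining sequence has height at least $(c^*-o(1))\log(\alpha N)$.

### Method

For the uniform permuton, the sum of $z^{\text{depth}}$ over the external leaves has mean of order $n^{2z-1}$. This is the basis of the martingale approach to the profile (see [2]). At $z=1/2$ the sum equals $1$ for every tree, which is Kraft's equality.

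In Section 3 we deform this equality into an energy that decreases in time for $z>1/2$ and increases for $z<1/2$, whatever the intensity. Letting $z\to1$ gives Theorem 2. Truncated versions of the energy estimate, combined with a branching argument in the spirit of [4], give Theorem 1.

## 2. Preliminaries

The letters $c,C,C'$ denote positive absolute constants. Minimizing over $z$ shows that
$$2z-1-c^*\log z\ge0\quad\text{and}\quad 2z-1-c_*\log z\ge0\qquad(z>0).\tag{1}$$

Let $\Pi$ be a set of points with distinct times and distinct keys. Write $H(\Pi)$ and $S(\Pi)$ for the height and saturation level of its tree. Both are $0$ if $\Pi$ is empty.

A point $(s,x)\in\Pi$ is a *left ancestor* of a real number $y>x$ if $\Pi$ has no point in $[0,s)\times(x,y)$. Right ancestors are defined symmetrically. Let $D^-(t,y)$ and $D^+(t,y)$ count the left and right ancestors of $y$ with time at most $t$. We use the following elementary facts (compare [3, Section 3]).

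- At time $t$, the gap containing $y$ has depth $D^-(t,y)+D^+(t,y)$.
- The left ancestors of $y$ increase in both coordinates. If $(s,x)$ is one of them, the earlier ones are exactly the left ancestors of $x$ with time less than $s$.
- Restricting $\Pi$ to an interval of keys preserves ancestry among the remaining points, so it cannot increase $H$.

From now on $\Pi$ is a Poisson process with intensity $\nu$. Quantities determined by disjoint sets of keys, such as $D^-(\cdot,y)$ and $D^+(\cdot,y)$, are then independent. We also use the Mecke formula [7]:
$$\mathbb E\sum_{\xi\in\Pi}f(\xi,\Pi\setminus\{\xi\})=\int\mathbb Ef(\xi,\Pi)\,\nu(d\xi).$$

Call $\nu$ *regular* if it has a continuous positive density $\rho$ on a closed rectangle, which we may rescale to $[0,1]^2$. We do not require uniform marginals. Every permuton is a weak limit of regular probability measures. Since ties have probability zero, the laws of the sampled permutations converge too. It therefore suffices to prove our universal bounds for regular measures.

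A Poisson variable of mean $n$ equals $n$ with probability at least $1/(e\sqrt n)$. Hence Theorem 1 follows from this statement:

> **(P)** For a regular intensity of total mass $n$, the two inequalities of Theorem 1 hold for $H(\Pi)$ and $S(\Pi)$ with their right-hand sides raised to the power $2+\log n$.

## 3. A deformation of Kraft's equality

Let $\rho$ be continuous and positive on $[0,1]^2$ or on $[0,\infty)\times[0,1]$, and put $g(t,y)=\int_0^t\rho(s,y)\,ds$. Fix $z>0$ with $z\ne1$, and set
$$\theta=z-1,\qquad\kappa=\frac{2z-1}{2\theta^2}.$$

In Section 6 we will count only some of the ancestors. So fix an interval $I=[y_0,y_1]$, a time $t_0\ge0$, and a Borel set $\Omega$ of *marked* positions. Assume that every position with key in $I$ is marked, and that no other position is marked after time $t_0$. Let $D^\pm_\Omega$ count the marked ancestors. The *basic case* is $I=[0,1]$, $t_0=0$, in which everything is marked.

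Define
$$L=\mathbb Ez^{D^-_\Omega(t,y)},\qquad R=\mathbb Ez^{D^+_\Omega(t,y)},\qquad w=LR,\qquad p=w^{-1/(2\theta)}.$$
These are continuous in $(t,y)$ by dominated convergence. For $t\ge t_0$ and $y\in I$, also define
$$a=\frac zL\int_0^t\rho(s,y)L(s,y)\,ds,\qquad b=\frac zR\int_0^t\rho(s,y)R(s,y)\,ds,$$
$$F=\frac{a+b}2+\kappa\big(\sqrt a-\sqrt b\big)^2 .$$

Decompose according to the point of $\Pi\cap([0,t]\times(y_0,y))$ with the largest key, if there is one. The Mecke formula gives
$$L(t,y)=L(t_0,y_0)\,e^{-\int_{y_0}^yg(t,\cdot)}+z\int_{y_0}^y\!\int_0^t\rho(s,x)L(s,x)\,e^{-\int_x^yg(t,\cdot)}\,ds\,dx .$$
A symmetric formula holds for $R$. Thus $L$ and $R$ have continuous derivatives $\partial_t$, $\partial_y$ and $\partial_t\partial_y$ for $t\ge t_0$, $y\in I$. Put
$$u=\theta^{-1}\partial_t\log L,\qquad v=\theta^{-1}\partial_t\log R .$$
Then $u(t,y_0)=v(t,y_1)=0$, and
$$\partial_y\log L=a-g,\qquad\partial_y\log R=g-b,\qquad\partial_ta=z\rho-\theta ua,\qquad\partial_tb=z\rho-\theta vb.\tag{2}$$
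Equality of mixed derivatives and the definition of $p$ now give
$$\partial_yu=\rho-au,\qquad\partial_yv=bv-\rho,\qquad\partial_tp=-\frac{u+v}2\,p,\qquad\partial_yp=-\frac{a-b}{2\theta}\,p.\tag{3}$$
In particular, $u>0$ for $y>y_0$ and $v>0$ for $y<y_1$.

**Lemma 4.** For $t>t_0$ and $y\in I$,
$$\partial_t(pF)-\frac z2\,\partial_y\big(p(u-v)\big)=-\kappa zp\,\big(\sqrt a-\sqrt b\big)^2\Big(\frac\rho{\sqrt{ab}}+\frac{u+v}2\Big).\tag{4}$$
If $z\ge1/2$, the energy
$$\mathcal E_I(t)=\int_IpF\,dy+z\big(p(t,y_0)+p(t,y_1)\big)$$
is nonincreasing for $t\ge t_0$.

*Proof.* Write $F_a,F_b$ for the partial derivatives of $F$ in $a,b$, and put $h=(\sqrt a-\sqrt b)^2$. By (2) and (3), the left side of (4), divided by $p$, equals
$$z\rho\,(F_a+F_b-1)-u\Big[\frac F2+\theta aF_a-\frac{za}2-\frac{z(a-b)}{4\theta}\Big]-v\Big[\frac F2+\theta bF_b-\frac{zb}2-\frac{z(b-a)}{4\theta}\Big].$$
We have $F_a+F_b-1=-\kappa h/\sqrt{ab}$ and $aF_a=\frac a2+\frac\kappa2(a-b+h)$. Therefore
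$$\frac F2+\theta aF_a=\frac{za}2+\Big(\frac{\kappa\theta}2-\frac14\Big)(a-b)+\frac{\kappa z}2h .$$
Since $\frac{\kappa\theta}2-\frac14=\frac z{4\theta}$, the first bracket equals $\kappa zh/2$. By symmetry so does the second. This proves (4).

If $z\ge1/2$, then $\kappa\ge0$. Integrate (4) over $I$, and note that $p(u-v)$ equals $-2\partial_tp$ at $y_1$ and $2\partial_tp$ at $y_0$. This gives $\mathcal E_I'\le0$. ∎

In the basic case $\mathcal E_I(0)=2z$. At $z=1/2$ the energy is the expected sum of $2^{-\text{depth}}$ over the gaps, and (4) says that it is constant.

## 4. Path length: proof of Theorem 2

**Lower bound.** Let $\nu$ be regular of mass $m$. In the basic case, Lemma 4 gives $\mathcal E_I(1)\le2z$ for $z>1$. Put
$$d^\pm(y)=\mathbb ED^\pm(1,y),\qquad d=d^-+d^+ .$$
As $z\downarrow1$ we have $a,b\to g$ and $p(1,y)\to e^{-d(y)/2}$. Since $F\ge(a+b)/2$, Fatou's lemma yields
$$\int e^{-d/2}\,d\omega\le2,\qquad\text{where }\omega=g(1,y)\,dy+\delta_0+\delta_1.\tag{5}$$

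A gap with right endpoint $y$ has $D^-(1,y)$ left ancestors. By the Mecke formula, the total number of left ancestors of all gaps has mean $\int d^-(y)g(1,y)\,dy+d^-(1)$. The symmetric formula holds for right ancestors, and $d^-(0)=d^+(1)=0$.

In a binary tree with $N$ nodes, the depths of the external leaves sum to $P_N+2N$. Since $\omega$ has mass $m+2$, Jensen's inequality and (5) give
$$\mathbb EP_N+2m=\int d\,d\omega\ge2(m+2)\log\frac{m+2}2 .$$

**An optimizer.** Let $T=1+m/2$, and define $\nu$ on the times $[1,T]$ by
$$\nu([1,t]\times dy)=t\,\mathbf 1\{|y|\le r_t\}\,dy,\qquad r_t=1-1/t .$$
At time $t$, keys arrive with density $1$ on $(-r_t,r_t)$, and at rate $1/t$ at each endpoint $\pm r_t$. The total rate is $2$. So $\nu$ has mass $m$ and both its marginals are uniform. It is $m$ times a rescaled permuton.

For $|y|\le r_t$, the expected number of right ancestors of $y$ grows at rate
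$$\int_0^{r_t-y}e^{-tx}\,dx+t^{-1}e^{-t(r_t-y)}=1/t,$$
and the same holds on the left. For $|y|>r_t$, the nearer endpoint contributes $1/t$, and the other arrivals contribute $1/t$ by the same computation. A point inserted at time $t$ therefore has expected depth $2\log t$, and
$$\mathbb EP_N=\int_1^T4\log t\,dt=\Psi(m).$$

**Fixed sample size.** Take two independent points with law $\mu$. Let $V$ be the $\mu$-mass of the positions that are earlier than both and have key between theirs. Counting ancestor–descendant pairs gives
$$\mathbb EP_n=\binom n2\mathbb E(1-V)^{n-2},\qquad\mathbb EP_N=\frac{m^2}2\,\mathbb Ee^{-mV}.$$
For $n\ge3$, the optimizer for $m=n-2$ thus satisfies $\mathbb EP_n\le\frac{n(n-1)}{(n-2)^2}\Psi(n-2)$.

Conversely, put $\varepsilon=2(\log n)/n$ and $m=n/(1-\varepsilon)$. Treating $V\le\varepsilon$ and $V>\varepsilon$ separately shows that $(1-V)^{n-2}\ge e^{-mV}-n^{-2}$. So every permuton satisfies $\mathbb EP_n\ge\frac{n(n-1)}{m^2}\Psi(m)-1$.

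Both bounds equal $2n\log n-(2+\log4)n+O(\log^2n)$. ∎

## 5. A branching lemma

The next lemma bounds from below the maximum of a branching random walk whose reproduction law may change from particle to particle. Its proof constructs a travelling subsolution, as in the theory of reaction–diffusion fronts.

**Lemma 5.** Fix an integer $Q\ge2$, numbers $A,\lambda_1>0$ and $\beta\in\mathbb R$, and classes $\mathcal C_0,\mathcal C_1,\dots$ of laws on $\mathbb R$. Suppose that each law in $\mathcal C_0$ gives mass at least $1/Q$ to $[0,\infty)$.

Suppose also that for each law in $\mathcal C_{j+1}$ and each $\lambda\in[0,\lambda_1]$, there are a variable $Y$ with that law and variables $X_i\in[-\infty,\infty)$, $Y_i\in\mathbb R$ $(i\le Q)$ with the following properties.

1. $Y\ge X_i+Y_i$ for all $i$.
2. Conditionally on some $\sigma$-field that makes all the $X_i$ measurable, the $Y_i$ with $X_i>-\infty$ are independent and have laws in $\mathcal C_j$.
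3. The quantity
$$\Lambda=\mathbb E\sum_{i:X_i>-\infty}\exp\Big(\lambda(X_i-\beta)-\frac{(X_i-\beta)^2}{2A}\Big)$$
is at least $3$, and is at least $Q+2$ if $\lambda=\lambda_1$.

Put $x_0=\lambda_1A+\lambda_1^{-1}\log Q$. Then each law in $\mathcal C_j$ gives mass at least $1/(2Q)$ to $[j\beta-x_0,\infty)$.

*Proof.* Let $\psi=0$ on $(-\infty,0]$, and let $\psi'(x)=\min(x/A,\lambda_1)$ for $x\ge0$. Put
$$\eta=e^{-\psi(x_0)}=e^{-\psi(\lambda_1A)}/Q,\qquad\phi=(e^{-\psi}-\eta)_+/Q .$$
We show by induction that $\mathbb P(Y\ge j\beta-x_0+x)\ge\phi(x)$ for all real $x$ and all laws in $\mathcal C_j$. The lemma follows by taking $x=0$.

The claim holds for $j=0$, because $\phi\le1/Q$ and $\phi$ vanishes on $[x_0,\infty)$.

For the inductive step, let $x<x_0$ and take $\lambda=\psi'(x)$. By properties 1 and 2, and since $\phi\le1/Q$,
$$\mathbb P\big(Y\ge(j+1)\beta-x_0+x\big)\ge\mathbb E\Big[1-\prod_i\big(1-\phi(x+\beta-X_i)\big)\Big]\ge\frac12\,\mathbb E\sum_i\phi(x+\beta-X_i).$$
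Since $\psi(x+s)\le\psi(x)+\lambda s+s^2/(2A)$ for all $s$, the right side is at least
$$\frac{\Lambda e^{-\psi(x)}-Q\eta}{2Q}.$$
This is at least $\phi(x)$ provided that $(\Lambda-2)e^{-\psi(x)}\ge Q\eta$. If $x\le\lambda_1A$, that holds because $\Lambda\ge3$ and $e^{-\psi(x)}\ge Q\eta$. Otherwise $\lambda=\lambda_1$, and it holds because $\Lambda\ge Q+2$ and $e^{-\psi(x)}\ge\eta$. ∎

## 6. The height

A lower bound on $\mathbb Ez^{\text{depth}}$ does not by itself bound the height, since it could come from very rare and very deep branches. We therefore stop counting ancestors in a region once it has gained enough depth.

In this section and the next, $K\ge3$ is an integer and $\tau=\log K$. Given a regular intensity of mass $m$, we divide the keys into $K$ closed intervals of mass $m/K$, called *blocks*.

**Proposition 6.** Let $1<z\le e^2$ and $\Delta=\lceil13\tau^2\rceil$, and let $\nu$ be regular of mass $m\ge4000K^2$. There are non-overlapping deterministic rectangles $U_B$, one for each block $B$, and variables $X_B\in\{-\infty,0,1,\dots,2\Delta\}$ such that:

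1. $\nu(U_B)\ge m/(2K)$;
2. all the $X_B$ are determined by the points outside $\bigcup_BU_B$;
3. $H(\Pi)\ge X_B+H(\Pi\cap U_B)$;
4. $\sum_B\mathbb E\,(ze^{1/\tau})^{X_B}\ge e^{-32z^2}K^{2z-1}$.

*Proof.* Put $M=K^{2\theta}$, so that $w\le M$ is equivalent to $p\ge1/K$.

**Step 1: a pointwise bound.** We have
$$F=\frac14\big(\sqrt a+\sqrt b\big)^2+\frac{z^2+2z-1}{4\theta^2}\big(\sqrt a-\sqrt b\big)^2 .$$
Now $z^2+2z-1\ge z(z+1)$, and
$$\frac z{4(z+1)}\big(\sqrt a+\sqrt b\big)^2+\frac{z(z+1)}{4\theta^2}\big(\sqrt a-\sqrt b\big)^2\ge\frac z{2\theta}|a-b| .$$
The unused part of the first term of $F$ is at least $(a+b)/(8z)$. By (3),
$$pF\ge z|\partial_yp|+\frac{p(a+b)}{8z}.\tag{6}$$

**Step 2: retiring the blocks.** The following procedure is deterministic. A *state* $(I,t_0,\Omega_0)$ consists of an interval $I$ that is a union of blocks, a time $t_0$, and a marked set with
$$[0,t_0]\times I\subset\Omega_0\subset[0,t_0]\times[0,1].$$
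Its energy is $\mathcal E_I(t_0)\ge0$. Start with the single state having $I=[0,1]$ and $t_0=0$. Its energy is $2z$.

To process a state, mark all later positions with key in $I$ as well, so that Section 3 applies. Let $t_1\ge t_0$ be the first time at which $\max_Iw(t_1,\cdot)=M$. We check below that it exists. Choose a block $B=[y_-,y_+]\subset I$ containing a maximizer $y_B$, and *retire* it, recording
$$t_B=t_1,\qquad\Omega_B=\Omega_0\cup([0,t_1]\times I),\qquad\omega_B=\int_B(a+b)(t_1,y)\,dy .$$
The other blocks of $I$ form at most two intervals $I'$. Replace the old state by the states $(I',t_1,\Omega_B)$. Repeat until no state remains. By construction, $w\le M$ on the interval being processed at all times up to $t_1$.

By Lemma 4, the energy does not increase between $t_0$ and $t_1$. Retiring $B$ changes the total energy of all states by at most
$$z\big(p(y_-)+p(y_+)\big)-\int_BpF\,dy\le\frac{2z}K-\frac{\omega_B}{8zK}.$$
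Here we used (6), together with $p\ge1/K$ on $B$ and $p(y_B)=1/K$. There are at most $K$ retirements, so the total energy never exceeds $4z$.

It follows from (6) that $\int_Ba\le32z^2K$ whenever $B$ lies in the interval being processed. Also $1\le L\le M$ there. So (2) gives, at each such time $t$,
$$\nu([0,t]\times B)\le32z^2K+\log M\le34z^2K\le\frac m{2K}.$$
Since $\nu([0,1]\times B)=m/K$, the procedure never reaches time $1$. Thus every $t_1$ exists, and the rectangles $U_B=(t_B,1]\times B$ satisfy property 1. The final energy is zero, so
$$\sum_B\omega_B\le32z^2K.\tag{7}$$

**Step 3: the variables $X_B$.** Fix $B=[y_-,y_+]$, and from now on compute everything with the marked set $\Omega_B$. This set is the union of the rectangles $[0,t_1]\times I$ over the processed states with $I\supset B$. Later states do not alter earlier marks, so $L,R\le M$ on $\Omega_B$.

Put $N^\pm=D^\pm_{\Omega_B}(t_B,y_\pm)$. If $[0,t_B]\times B$ contains no point of $\Pi$, set
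$$X_B=\min(N^-,\Delta)+\min(N^+,\Delta).$$
Otherwise set $X_B=-\infty$.

If $I\supset B$, whether a point of $[0,t_1]\times I$ is an ancestor of $y_\pm$ depends only on the points in that rectangle. So $X_B$ is determined by $\Pi\cap\Omega_B$. Every block of $I$ retires at time $t_1$ or later, so $\Omega_B$ meets each $U_{B'}$ in a null set. This proves property 2.

If $X_B>-\infty$, then at time $t_B$ the block $B$ lies in a single gap, of depth at least $X_B$. The subtree later grown in that gap has height at least $H(\Pi\cap U_B)$, by restriction to the keys in $B$. This proves property 3.

**Step 4: truncation.** We claim that
$$\mathbb E\big[z^{N^-};N^-\ge\Delta\big]\le Mz^\Delta\,\mathbb P(N^-\ge\Delta).\tag{8}$$
For $(s,x)\in\Omega_B$, let $\pi(s,x)$ be the probability that a point added at $(s,x)$ is a left ancestor of $y_-$ followed by exactly $\Delta-1$ marked ones. This event depends only on keys greater than $x$. On it, $N^-=\Delta+D^-_{\Omega_B}(s,x)$, and the last term depends only on keys less than $x$. By the Mecke formula,
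$$\mathbb E\big[z^{N^-};N^-\ge\Delta\big]=z^\Delta\int_{\Omega_B}\pi L\,d\nu,\qquad\mathbb P(N^-\ge\Delta)=\int_{\Omega_B}\pi\,d\nu .$$
Since $L\le M$ on $\Omega_B$, this proves (8).

Now $e^{\Delta/\tau}\ge K^{13}\ge M$, so (8) implies
$$\mathbb E\,(ze^{1/\tau})^{\min(N^-,\Delta)}\ge\mathbb Ez^{N^-}=L(t_B,y_-).$$
The same holds on the right. By independence and (2), with all functions evaluated at time $t_B$,
$$\mathbb E\,(ze^{1/\tau})^{X_B}\ge L(y_-)R(y_+)\,e^{-\int_Bg}=w(y_B)\exp\Big(-\int_{y_-}^{y_B}a-\int_{y_B}^{y_+}b\Big)\ge Me^{-\omega_B}.$$
Summing over $B$, and using (7) and Jensen's inequality, gives property 4. ∎

**Proof of (P) for the height.** Let $\mathcal C_j$ consist of the laws of $H(\Pi)$ for regular intensities of mass at least $m_j=4000K^2(2K)^j$. We apply Lemma 5 with
$$Q=K,\qquad\lambda_1=2,\qquad A=\tau^3,\qquad\beta=c^*\tau-\sigma .$$
Here $\sigma$ is a large absolute constant, and $K\ge K_0$ with $K_0$ sufficiently large in terms of $\sigma$. In particular $\beta\ge0$ and $\beta^2\le2A$.

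For $\lambda\le1/5$, take $X_B=0$, and let $Y_B$ be the height of $\Pi$ restricted to the keys in $B$. Then $\Lambda\ge e^{-1}K^{1-c^*/5}\ge3$.

For $1/5<\lambda\le2$, use Proposition 6 with $z=e^{\lambda-15/\tau}$, and take $Y_B=H(\Pi\cap U_B)$. For $0\le X\le2\Delta$ we have $(X-\beta)^2/(2A)\le1+14X/\tau$. Therefore
$$\Lambda\ge e^{-1-\lambda\beta}\sum_B\mathbb E\,(ze^{1/\tau})^{X_B}\ge c\,e^{\sigma/5}K^{2e^\lambda-1-c^*\lambda},$$
where $c$ does not depend on $\sigma$ or $K$. The exponent of $K$ is nonnegative by (1), and exceeds $5$ at $\lambda=2$. So Lemma 5 applies once $\sigma$ is large. For every mass $m\ge m_j$ it gives
$$\mathbb P\big(H(\Pi)\ge j\beta-3\tau^3\big)\ge\frac1{2K}.$$

Put $\ell=\log n$ and $K=\max(K_0,\lceil e^{\ell^{1/4}}\rceil)$. For $m_0\le m\le n$, take the largest $j$ with $m_j\le m$. Then $j\beta\ge c^*\log m-O(\tau+\ell/\tau)$. Hence every regular intensity of mass $m\le n$ satisfies
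$$\mathbb P\big(H(\Pi)\ge c^*\log m-C\ell^{3/4}\big)\ge e^{-C\ell^{3/4}},\tag{9}$$
the case $m<m_0$ being trivial for large $C$.

Finally, given an intensity of mass $n$, divide the keys into $r=\lceil\exp(x/c^*+C'\ell^{3/4})\rceil$ intervals of equal mass. The restrictions of $\Pi$ to these intervals are independent, and each has height at most $H(\Pi)$. By (9),
$$\mathbb P\big(H(\Pi)<c^*\log(n/r)-C\ell^{3/4}\big)\le\exp\big(-re^{-C\ell^{3/4}}\big)\le\exp\big(-(2+\ell)e^{x/c^*}\big)$$
when $C'$ is large enough. Since $c^*\log r\le x+O(\ell^{3/4})$, this is (P). ∎

## 7. The saturation level

Let $\nu$ be regular, with blocks as before. Extend its density to all times by setting $\rho(t,y)=\rho(1,y)$ for $t>1$. The extended process grows a complete infinite binary tree.

A *cell* is an open interval $J$ that is a gap at some time, and $d(J)$ denotes its depth. There are $2^k$ cells of depth $k$. Call a cell *small* if it is contained in a block.

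**Proposition 7.** There is an absolute constant $K_0$ such that for $K\ge K_0$ and $e^{-50}\le z\le e^{-4/5}$, some integer $k\le20\tau$ satisfies
$$z^k\,\mathbb E\,\#\{\text{small cells of depth }k\}\ge\tau^{-6}K^{2z-1}.$$

*Proof.* We use the basic case of Section 3. Now $z<1/2$, so $\theta<0$ and $\kappa<0$. Put
$$\varepsilon=\frac1{K\tau^2},\qquad W=\varepsilon^{2(1-z)}.$$
For each $y$, the function $w(\cdot,y)$ decreases from $1$ to $0$, with $\partial_tw<0$. So there is a $C^1$ function $f$ with $w(f(y),y)=W$. On this curve $p=\varepsilon$.

**Step 1: the flux through the curve.** Let $\Phi(y)=\int_0^{f(y)}p(u-v)\,dt$. The boundary values of $u$ and $v$ give $\Phi(1)=-\Phi(0)=2(1-\varepsilon)$.

The right side of (4) is now nonnegative, and $F=0$ at time $0$. Integrating (4) in time gives, on the curve,
$$\varepsilon F+\frac z2\,\varepsilon\,(u-v)f'\ge\frac z2\,\Phi'.$$
Differentiating $w(f(y),y)=W$ gives $\theta(u+v)f'=b-a$. Since $F\le(a+b)/2$ and $z\le|\theta|$, the left side above is at most $\varepsilon(a+b)$. Therefore
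$$\int_0^1(a+b)(f(y),y)\,dy\ge\frac{2z(1-\varepsilon)}\varepsilon\ge zK\tau^2.\tag{10}$$

**Step 2: the flux is carried by small cells.** For a block $B=[y_-,y_+]$, put $Z_B=\mathbb E\sum_{J\subset B}z^{d(J)}$. We claim that
$$W\int_Ba(f(x),x)\,dx\le C\tau\,(W+Z_B).\tag{11}$$

For a point $(s,x)$ of the process with $x\in B$ and $s\le f(x)$, let $J_x$ be the gap with left endpoint $x$ at time $f(x)$. Its depth is $1+D^-(s,x)+D^+(f(x),x)$. By the Mecke formula and the definition of $a$, the left side of (11) equals $\mathbb E\sum_xz^{d(J_x)}$. The cells $J_x$ are distinct, so those contained in $B$ contribute at most $Z_B$.

If $J_x\not\subset B$, then $J_x$ contains $y_+$. In that case $(s,x)$ is a left ancestor of $y_+$, and
$$d(J_x)=r(x)+D^+(f(x),y_+),$$
where $r(x)\ge1$ is its rank among the left ancestors of $y_+$ in time order. Let $\mathcal X$ be the set of keys $x\in B$ of left ancestors $(s,x)$ of $y_+$ with $s\le f(x)$. The two sides of $y_+$ are independent, so the remaining contribution is at most
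$$\mathbb E\sum_{x\in\mathcal X}z^{r(x)}R(f(x),y_+).\tag{12}$$

The terms with $R(f(x),y_+)\le W$ contribute at most $W\sum_{r\ge1}z^r\le W$. The other keys lie in $O(\tau)$ deterministic sets
$$\Gamma_i=\{x\in B:2^{-i-1}<R(f(x),y_+)\le2^{-i}\}.$$
Fix a nonempty $\Gamma_i$, and put $x^*=\sup\Gamma_i$ and $t^*=\sup_{\Gamma_i}f$. By continuity, $R(t^*,y_+)\ge2^{-i-1}$ and $t^*\ge f(x^*)$. In particular $w(t^*,x^*)\le W$.

Let $\xi$ be the earliest point with key in $B$. It is the first left ancestor of $y_+$ with key in $B$; let $r$ be its rank. Left ancestors increase in both coordinates, so $\mathcal X$ can meet $\Gamma_i$ only on the event
$$G=\{\xi\in[0,t^*]\times[y_-,x^*]\}.$$
Summing a geometric series, the contribution of $\Gamma_i$ to (12) is at most
$$4R(t^*,y_+)\,\mathbb E[z^r;G]=4\,\mathbb E\big[z^{r+D^+(t^*,y_+)};G\big].$$
We split the last expectation into two cases.

- Suppose no further left ancestor of $y_+$ arrives by time $t^*$. Then the gap containing $x^*$ at that time has depth $r+D^+(t^*,y_+)$. This case contributes at most $w(t^*,x^*)\le W$.
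- Suppose the next left ancestor arrives by time $t^*$. Its key and that of $\xi$ bound a cell contained in $B$, of depth at most $r+1+D^+(t^*,y_+)$. This case contributes at most $Z_B/z$.

This proves (11). By symmetry, (11) also holds with $b$ in place of $a$.

**Step 3: choosing the depth.** Summing (11) over the blocks and using (10), we get
$$zK\tau^2W\le2C\tau\Big(KW+\sum_BZ_B\Big).$$
For large $K$ this gives $\sum_BZ_B\ge KW\ge\tau^{-4}K^{2z-1}$. Since $2z<0.9$, the cells of depth greater than $20\tau$ contribute at most $\sum_{k>20\tau}(2z)^k\le10K^{-2}$. One of the remaining depths satisfies the proposition. ∎

**Proof of (P) for the saturation level.** Let $s_J$ be the time at which the cell $J$ is created. Put $U_J=(s_J,1]\times J$, which is empty if $s_J\ge1$. For the original, unextended process $\Pi$ we have
$$S(\Pi)\le d(J)+S(\Pi\cap U_J).\tag{13}$$
Given the nodes of depth less than $k$ in the infinite tree, the sets $\Pi\cap U_J$ with $d(J)=k$ are independent Poisson processes with intensities $\nu|_{U_J}$. This follows by repeatedly conditioning on the earliest point. If $J$ is small, then $\nu(U_J)\le m/K$.

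Let $\mathcal C_j$ consist of the laws of $-S(\Pi)$ for regular or zero intensities of mass at most $K^j$. For large $K$ we apply Lemma 5 with
$$Q=K^{14},\qquad\lambda_1=50,\qquad A=\tau^2,\qquad\beta=-c_*\tau-10\log\tau .$$
The hypothesis on $\mathcal C_0$ holds because $\Pi$ is then empty with probability at least $1/e$. For the zero intensity, take all $X_i=Y_i=0$.

For a regular intensity, choose a depth $k\le20\tau$ and index the variables by the $2^k\le Q$ cells of that depth. Put $Y_J=-S(\Pi\cap U_J)$. Put $X_J=-k$ if $J$ is small, and give all other indices the value $-\infty$. Properties 1 and 2 of Lemma 5 hold by the above, and
$$\Lambda\ge c\,e^{-\lambda(\beta+k)}\,\mathbb E\,\#\{\text{small cells of depth }k\}.$$

For $\lambda\le4/5$, take $k=\lceil\log_2(2K)\rceil$. At most $K-1$ cells of this depth contain a boundary between blocks, so at least $K$ are small. Hence
$$\Lambda\ge cK^{1-\lambda(1/\log2-c_*)}\ge cK^{1/10}\ge3 .$$
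For $4/5<\lambda\le50$, take $k$ from Proposition 7 with $z=e^{-\lambda}$. Then
$$\Lambda\ge c\,\tau^2K^{2z-1-c_*\log z}.$$
The exponent of $K$ is nonnegative by (1), and exceeds $17$ at $\lambda=50$. So Lemma 5 applies, after increasing $K_0$ if necessary.

Put $\ell=\log n$, $K=\max(K_0,\lceil e^{\ell^{1/3}}\rceil)$ and $j=\lceil\ell/\tau\rceil$. Then $j|\beta|+x_0\le c_*\ell+C\ell^{3/4}$. Every regular or zero intensity of mass at most $n$ therefore satisfies
$$\mathbb P\big(S(\Pi)\le c_*\ell+C\ell^{3/4}\big)\ge2^{-C\ell^{3/4}}.$$
Apply this, through (13), to all the cells of depth $k=\lceil x+C'\ell^{3/4}\rceil$. For $C'$ large enough,
$$\mathbb P\big(S(\Pi)>k+c_*\ell+C\ell^{3/4}\big)\le\exp\big(-2^{k-C\ell^{3/4}}\big)\le\exp\big(-(2+\ell)2^x\big).$$
This proves (P) and completes the proof of Theorem 1. ∎

## 8. Proof of Corollary 3

Let $\pi$ be the permutation, and put $n=\alpha N$ and $\varepsilon=-\log(1-\alpha)$. Let $\Pi$ be a Poisson process of density $\varepsilon$ on the squares $(i-1,i)\times(\pi_i-1,\pi_i)$. Its intensity is a multiple of a rescaled permuton, with total mass $(1+o(1))n$. Conditioning on the number of points and applying Theorem 1 shows that $H(\Pi)\ge(c^*-o(1))\log n$ with high probability.

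The occupied squares have the law of the retained entries. Let $\mathcal T$ be their search tree. Any root-to-leaf path in the tree of $\Pi$ lies within the squares of one root-to-leaf path of $\mathcal T$. Indeed, an occupied square that prevents ancestry between two squares also prevents it between their points.

With high probability $\mathcal T$ has at most $2n$ nodes. If its height exceeds $5\log n$ there is nothing to prove, so condition on a tree of at most this size and height. The numbers of points beyond the first in the occupied squares are independent. Each is stochastically dominated by a Poisson variable of mean $\varepsilon$, since the likelihood ratio at $k$ is proportional to $1/(k+1)$.

For fixed $\delta>0$, the probability that some root-to-leaf path of $\mathcal T$ carries more than $\delta\log n$ extra points is thus at most
$$2n\,(5e\varepsilon/\delta)^{\delta\log n}=o(1).$$
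Outside this event, the height of $\mathcal T$ is at least $H(\Pi)-\delta\log n$. Since $\delta$ is arbitrary, the corollary follows. ∎
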